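\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\mc}{\mathcal}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Multiuser Broadcast Channels with Private Feedback --- A Logarithmic Limit on the Capacity Gain and an Algorithm that Attains It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$-user discrete memoryless broadcast channel with independent
noises, where the transmitter learns all past outputs and each receiver sees only
its own. The degraded-channel outer bound allows feedback to multiply the sum
capacity by about $N/\ln N$, and erasure channels attain this gain when the
feedback is public. We prove a new outer bound, valid for every such channel and
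every code, which shows that the gain of private feedback is logarithmic. For
statistically identical users and input alphabet $\mc{X}$, it is
$O(\log(N|\mc{X}|))$. For arbitrary users, the whole capacity region grows by at
most a polylogarithmic factor. We then give an XOR-based algorithm for the erasure
channel with $L$-bit packets whose overhead is a constant number of bits for each
user that a packet serves. For independent erasures of equal probability and
$L\ge\log_2N$, the two results determine the capacity region within a universal
constant factor: it is the public-feedback region, modified as if at most $L$
receivers could pool their outputs. It follows that the largest feedback gain for
$N$ identical users and $q\ge N$ input symbols is $\Theta(\min\{\log q,N/\log N\})$.
\end{abstract}

\section{Introduction}

Feedback does not increase the capacity of a memoryless point-to-point channel,
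or of a physically degraded broadcast channel \cite{ElGamal}. It can enlarge the
capacity region of other broadcast channels \cite{Dueck}, even when the noises at
the receivers are independent \cite{OL}. A basic question is how large this
effect can be. For the Gaussian multiple access channel, feedback at most doubles
the sum capacity, whatever the number of users \cite{Thomas}. For general
broadcast channels, the standard converse is the one of \cite{OL}, which hands
the outputs of some receivers to others so that the channel becomes degraded.
With $N$ statistically identical users, it leaves room for a gain of about $N/\ln N$.

The best evidence that such gains are real comes from the packet erasure channel.
After the two-user solution in \cite{GT}, Gatzianas, Georgiadis and Tassiulas
\cite{GGT} and Wang \cite{Wang} showed that the degraded-channel bound is
achievable for any number of users with symmetric statistics. When packets are
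rarely received, the gain approaches $N/H_N$, where $H_N=\sum_{i\le N}1/i$. The
same factor appears in the multi-antenna channel with delayed state information
\cite{MAT}.

These schemes need each receiver to know what the others have observed, i.e.~they
use \emph{public} feedback. In the usual definition of a feedback code, which is
also the one adopted in \cite{GGT}, feedback is \emph{private}: it reaches the
transmitter only. The gap is bridged in \cite{GGT} by multicasting the log of all
acknowledgments. The resulting guarantee is a constant fraction of the outer
bound once the packet length $L$ is of order $N^2/p$, where $p$ is the reception
probability. This leaves open whether a large overhead is a defect of particular
protocols or a property of the channel.

For general two-user channels with private feedback, achievable regions are given
in \cite{SW}, \cite{VP}, \cite{WW}. For Gaussian channels, linear schemes for many
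users are analyzed in \cite{AMF}, and unbounded gains under fully correlated
noises are exhibited in \cite{GLSW}. We know of no converse in this literature
that improves on the order $N/\log N$ for general discrete channels.

This paper shows that, with independent noises, the gain of private feedback is
logarithmic, and that erasure channels are extremal. If all users have the same
channel, with capacity $C$ and input alphabet $\mc{X}$, no code has sum rate above
$49\,C\ln(N|\mc{X}|)$ (Theorem~\ref{th:sum}). If the channels differ, time sharing
without feedback comes within a polylogarithmic factor of the entire feedback
capacity region (Theorem~\ref{th:general}). For independent erasures of
probability $\epsilon$ and $L\ge\log_2N$, the capacity region is described, up to
a universal constant factor, by
\[
\sum_{i=1}^N\frac{R_{\pi(i)}}{1-\epsilon^{\min\{i,L\}}}\le L
\quad\text{for all permutations }\pi
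\]
(Theorem~\ref{th:erasure}). The public-feedback region has the exponent $i$ in
place of $\min\{i,L\}$, and can be larger by a factor of order $N/\log^2N$.
Together, these results give the order of the largest possible feedback gain when
$|\mc{X}|\ge N$ (Theorem~\ref{th:gain}). Our constants are large, and no exact
capacity region is claimed.

The converse compares each user with an auxiliary receiver, one slot at a time.
This device is due to Gohari and Nair \cite{GN} and rests on the telescoping
identity of Csisz\'ar and K\"orner \cite{CK}. What we add is an inequality that
prices each comparison in the presence of feedback, and a single budget that
bounds these prices for all users together. The algorithm uses the virtual queues
of \cite{GGT} and the recursion on higher-order messages of \cite{MAT}; as in
\cite{SW}, information about past outputs is itself sent as a message. Its new
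features are that the set of interested users doubles at each level and that the
headers travel inside the coded packets.

Section~\ref{model} gives the model and Section~\ref{outer} the outer bound. The
algorithm is described in Section~\ref{codes} and analyzed in Section~\ref{perf}.
Section~\ref{arbitrary} treats users with different statistics, and
Section~\ref{conclusions} lists the remaining questions. Two technical proofs are
placed in the Appendices.

\section{System model and definitions}\label{model}

A transmitter serves the users in $\mc{N}=\{1,\ldots,N\}$, with $N\ge2$. In slot
$t$ it sends $X_t\in\mc{X}$, and user $i$ observes $Y_{i,t}$. All alphabets are
finite. The channel is memoryless and has \emph{independent noises}, meaning that
its transition law is $\prod_{i\in\mc{N}}P_i(y_i|x)$. We denote by $C_i>0$ the
capacity of $P_i$. The users are \emph{identical} if all $P_i$ equal one channel
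$P$, of capacity $C$. In that case the sum capacity without feedback is $C$. We
write $Y_i^t=(Y_{i,1},\ldots,Y_{i,t})$, and a set in a subscript denotes the
corresponding tuple. Information is measured in bits, except in
Appendix~\ref{app:replace}.

A code of length $n$ carries independent uniform messages
$W_i\in\{1,\ldots,\lceil2^{nR_i}\rceil\}$. The input $X_t$ is a function of
$(W_{\mc{N}},Y_{\mc{N}}^{t-1})$, and user $i$ estimates $W_i$ from $Y_i^n$ alone.
The capacity region $\mc{C}_{FB}$ is the closure of the set of rates
$\bR=(R_1,\ldots,R_N)$ for which the average error probability can be made to
vanish. The region without feedback is $\mc{C}_{noFB}$.

In the \emph{packet erasure channel}, $\mc{X}=\{0,1\}^L$. User $i$ receives the
input with probability $p_i=1-\epsilon_i$ and an erasure symbol otherwise, so that
$C_i=p_iL$. Output feedback is then the same as ACK/NACK feedback. It is called
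public if all decoders are also given all ACK/NACKs. We use the following known
result.

\begin{lemma}[\cite{GGT}, \cite{Wang}]\label{lem:perm}
For the packet erasure channel, with private or public feedback, every achievable
rate lies in
\[
\mc{C}^{out}=\Big\{\bR\ge0:\ \sum_{i=1}^N
\frac{R_{\pi(i)}}{1-\prod_{j\le i}\epsilon_{\pi(j)}}\le L
\text{ for all permutations }\pi\Big\}.
\]
For identical users and $L>\log_2N$, this is the capacity region with public feedback.
\end{lemma}

For identical users we write $p=1-\epsilon$. Since
$1-ip\le\epsilon^i\le1/(1+ip)$, it holds
\begin{equation}\label{eq:basic}
\max\Big\{1,\frac1{ip}\Big\}\le\frac1{1-\epsilon^i}\le1+\frac1{ip}.
\end{equation}

\section{Capacity outer bound}\label{outer}

Without feedback, an extra receiver that has the same channel as the users can
decode all their messages. With feedback this fails, because later inputs are
adapted to the noise that each user actually experienced. However, later inputs
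can carry only a limited amount of information about that noise, and independent
noises must share this amount. We turn this observation into a bound.

The first step measures the loss incurred when an output is replaced by fresh
outputs of the same channel. Throughout the paper,
\[
\kappa=24\ln(N|\mc{X}|).
\]

\begin{lemma}\label{lem:replace}
Let $(A,B,X,Y)$ be finite random variables such that the law of $Y$ given $X$ is a
channel $P$ of capacity $C$. No Markov condition is assumed. Let $Y',Y''$ be two
more outputs of $P$ which, given $X$, are independent of each other and of
$(A,B,Y)$. Then
\begin{equation}\label{eq:replace}
I(A;Y|B)\le I(A;Y',Y''|B)+\kappa\,I(Y;A,B|X)+\frac CN .
\end{equation}
If $P(y|x)\le e^{\Gamma}P(y|x')$ for all $x,x',y$, then \eqref{eq:replace} also
holds with $7+6\Gamma$ in place of $\kappa$ and without the last term.
\end{lemma}

The proof is given in Appendix~\ref{app:replace}. The next definition asks that an
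auxiliary channel be less noisy \cite{KM} than two copies of a user's channel.

\begin{definition}
A channel from $X$ to $\tilde Y$ \emph{covers} user $i$ if
$I(A;Y',Y'')\le I(A;\tilde Y)$ for every Markov chain
$A\to X\to(Y',Y'',\tilde Y)$, where $Y',Y''$ are conditionally independent outputs
of $P_i$.
\end{definition}

\begin{theorem}\label{th:outer}
Let $\bR\in\mc{C}_{FB}$ and $\zeta>0$. There exist finite random variables
$(U_0,U_1,\ldots,U_N,X)$ with the following property. For all disjoint
$\mc{J},\mc{K}\subseteq\mc{N}$ and every channel $X\to\tilde Y$ that covers all
users in $\mc{K}$,
\begin{equation}\label{eq:outer}
\sum_{i\in\mc{K}}R_i\le\kappa\,I(U_{\mc{K}};\tilde Y,Y_{\mc{J}}\,|\,U_0,U_{\mc{J}})
+\frac1N\sum_{i\in\mc{K}}C_i+\zeta .
\end{equation}
Here, given $X$, all outputs are independent of each other and of $(U_0,\ldots,U_N)$.
\end{theorem}

\begin{IEEEproof}
Fix a code of length $n$ and the sets $\mc{J},\mc{K}$. Attach an auxiliary
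receiver whose output $\tilde Y_t$ is generated from $X_t$ with independent noise
and is not fed back. Put
\[
F_t=(W_{\mc{K}},Y_{\mc{K}}^t),\qquad J_t=(W_{\mc{J}},Y_{\mc{J}}^t),\qquad
V_t=(\tilde Y_t,Y_{\mc{J},t}),
\]
and $V_{t+1}^n=(V_{t+1},\ldots,V_n)$. We will show that
\begin{equation}\label{eq:multi}
\sum_{i\in\mc{K}}I(W_i;Y_i^n)\le\kappa\sum_{t=1}^nI(F_{t-1};V_t|J_{t-1})
+\frac nN\sum_{i\in\mc{K}}C_i .
\end{equation}
This suffices. Indeed, let $U_0$ be uniform on $\{1,\ldots,n\}$ and, when $U_0=t$,
set $U_i=(W_i,Y_i^{t-1})$ and $X=X_t$. These variables do not depend on
$\mc{J},\mc{K}$, and \eqref{eq:outer} follows from Fano's inequality.

\emph{Step 1: a simpler encoder.} Replace the encoder by one that draws $X_t$,
with fresh randomness, from its original conditional law given $(F_{t-1},J_{t-1})$.
By induction on $t$, the law of $(F_t,J_t,X_t,\tilde Y_t)$ is unchanged for each
$t$. Hence both sides of \eqref{eq:multi} are unchanged. For the new encoder,
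\begin{equation}\label{eq:markov}
(X_t,\tilde Y_t)\to(F_t,J_t)\to V_{t+1}^n
\end{equation}
is a Markov chain.

\emph{Step 2: replacing outputs.} For $i\in\mc{K}$ and $0\le t\le n$, let
$\phi_{i,t}=I(W_i;J_n,Y_i^t,\tilde Y_{t+1}^n)$. With
$B_{i,t}=(J_n,Y_i^{t-1},\tilde Y_{t+1}^n)$, it holds
\[
\phi_{i,t}-\phi_{i,t-1}=I(W_i;Y_{i,t}|B_{i,t})-I(W_i;\tilde Y_t|B_{i,t}).
\]
Since $\tilde Y_t$ is not fed back, $(W_i,B_{i,t})\to X_t\to\tilde Y_t$ is a Markov
chain. Lemma~\ref{lem:replace} and the covering property, applied for each value
of $B_{i,t}$, give
\begin{equation}\label{eq:step}
\phi_{i,t}-\phi_{i,t-1}\le\kappa\,I(Y_{i,t};W_i,B_{i,t}|X_t)+C_i/N .
\end{equation}
Each pair $(W_i,B_{i,t})$ is a function of $(F_{t-1},J_t,V_{t+1}^n)$. Given $X_t$,
the outputs $Y_{i,t}$, $i\in\mc{K}$, are independent of each other and of
$(F_{t-1},J_t)$. Therefore
\[
\sum_{i\in\mc{K}}I(Y_{i,t};W_i,B_{i,t}|X_t)
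\le I(Y_{\mc{K},t};F_{t-1},J_t,V_{t+1}^n|X_t)=\Delta_t,
\]
where $\Delta_t=I(Y_{\mc{K},t};V_{t+1}^n|X_t,F_{t-1},J_t)$. Define also
$\Psi_t=I(F_t;V_{t+1}^n|J_t)$. Independence of the messages gives
$\sum_{i\in\mc{K}}\phi_{i,0}\le\Psi_0$, while $\phi_{i,n}\ge I(W_i;Y_i^n)$. Summing
\eqref{eq:step} over $i$ and $t$ yields
\begin{equation}\label{eq:price}
\sum_{i\in\mc{K}}I(W_i;Y_i^n)\le\Psi_0+\kappa\sum_{t=1}^n\Delta_t
+\frac nN\sum_{i\in\mc{K}}C_i .
\end{equation}

\emph{Step 3: the common budget.} By \eqref{eq:markov},
$\Psi_t=I(\tilde Y_t,F_{t-1},X_t,Y_{\mc{K},t};V_{t+1}^n|J_t)$. Expand this by the
chain rule in the order written, and keep the second and fourth terms. In the
fourth term, $\tilde Y_t$ can be removed from the conditioning because $X_t$ is
present. Thus
\[
\Psi_t\ge I(F_{t-1};V_{t+1}^n|J_t,\tilde Y_t)+\Delta_t .
\]
On the other hand, $(J_{t-1},V_t)$ and $(J_t,\tilde Y_t)$ are the same data, so
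\[
\Psi_{t-1}=I(F_{t-1};V_t|J_{t-1})+I(F_{t-1};V_{t+1}^n|J_t,\tilde Y_t).
\]
Hence $\Psi_{t-1}-\Psi_t+\Delta_t\le I(F_{t-1};V_t|J_{t-1})$. Since $\Psi_n=0$,
summation gives
\[
\Psi_0+\sum_{t=1}^n\Delta_t\le\sum_{t=1}^nI(F_{t-1};V_t|J_{t-1}).
\]
As $\kappa\ge1$, this and \eqref{eq:price} prove \eqref{eq:multi}.
\end{IEEEproof}

For identical users the bound takes a simple form.

\begin{theorem}\label{th:sum}
For $N$ identical users with independent noises, every $\bR\in\mc{C}_{FB}$ satisfies
\[
\sum_{i=1}^NR_i\le49\,C\ln(N|\mc{X}|).
\]
If $P(y|x)\le e^\Gamma P(y|x')$ for all $x,x',y$, then also
$\sum_iR_i\le(14+12\Gamma)C$, for every $N$.
\end{theorem}

\begin{IEEEproof}
Take $\mc{K}=\mc{N}$ and $\mc{J}=\varnothing$, and let $\tilde Y$ consist of two
independent outputs of $P$. The mutual information in \eqref{eq:outer} is at most
$2C$, so $\sum_iR_i\le(2\kappa+1)C$. The second claim follows by running the same
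proof with the second part of Lemma~\ref{lem:replace}.
\end{IEEEproof}

In particular, the packet erasure channel with identical users obeys
\begin{equation}\label{eq:pL2}
\sum_{i=1}^NR_i\le34\,pL\,(L+\log_2N).
\end{equation}

\section{A class of codes}\label{codes}

This Section and the next concern the packet erasure channel with identical users.
We construct an algorithm, named \texttt{PAIR}, that matches
Lemma~\ref{lem:perm} and \eqref{eq:pL2} up to a constant factor.

\subsection{The idea behind the algorithm}

By \eqref{eq:pL2}, we should aim for $L$-bit packets that serve on the order of
$L$ users each. This leaves a constant number of overhead bits per served user,
which is too few even to name those users.

Suppose that packet $a$ is wanted by a set $\mc{S}_a$ of $j$ users, and packet $b$
by a disjoint set $\mc{S}_b$ of the same size. If each set has overheard the
packet of the other, the single packet $a\oplus b$ serves $2j$ users. Those users
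must also be told which packets were combined, but nobody else needs this header.
We therefore treat the header and the XOR together as new data wanted by
$\mc{S}_a\cup\mc{S}_b$, and repeat. Each level roughly halves the amount of data.

Headers are kept short by allowing only pairs from a sparse list agreed upon in
advance. A header then costs about the logarithm of the inverse probability that a
listed pair is usable. Repeating each packet more often raises this probability
but takes time. Low levels have many packets and short headers, so we repeat
little there. High levels have few packets, so we can afford to repeat more.

\subsection{Description of algorithm \texttt{PAIR}}\label{desc}

A \emph{level-$j$ task} of size $m$ consists of a queue $Q_{\mc{S}}$ of $m$ packets
for each $\mc{S}\subseteq\mc{N}$ with $|\mc{S}|=j$. Every user in $\mc{S}$ must
recover $Q_{\mc{S}}$. We identify a packet $a$ by its queue and position, and write
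$\mc{S}_a$ for the index set of its queue. The original problem with equal rates
is a level-1 task. We allow shared randomness, which can be fixed at the end
without increasing the average error probability.

A round at level $j\le N/2$ has integer parameters $k$ and $d$ such that
\begin{equation}\label{eq:kd}
j\le k\le N-j,\qquad (N-j)(1-\epsilon^d)\ge k .
\end{equation}
Let $\beta$ be the probability that a binomial variable with parameters $N-j$ and
$1-\epsilon^d$ is at least $k$, and define
\[
\sigma=\binom kj\Big/\binom{N-j}j,\qquad \gamma=\beta\sigma,\qquad
\rho=\frac1{4m\gamma\binom kj}.
\]
We take $m$ large, so that $\rho\le1$. The round has five steps.

\begin{enumerate}
\item \emph{Initialization.} Using shared randomness, each unordered pair of
packets $\{a,b\}$ with $\mc{S}_a\cap\mc{S}_b=\varnothing$ is declared a
\emph{candidate}, independently with probability $\rho$.

\item \emph{Transmission.} Every packet is sent $d$ times, in a fixed order known
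to all users.

\item \emph{Feedback-based selection.} If at least $k$ users outside $\mc{S}_a$
received $a$, the transmitter picks a uniformly random set $\mc{O}_a$ of $k$ of
them. Otherwise $\mc{O}_a=\varnothing$. A candidate $\{a,b\}$ is \emph{good} if
$\mc{S}_a\subseteq\mc{O}_b$ and $\mc{S}_b\subseteq\mc{O}_a$. It is \emph{selected}
if it is good and no other good candidate contains $a$ or $b$.

\item \emph{Encoding.} For each set $\mc{T}$ of $2j$ users, the transmitter writes
a header that specifies which candidates with $\mc{S}_a\cup\mc{S}_b=\mc{T}$ were
selected. The header gives their number and the index of this subset among all
subsets of that size. It is followed by $a\oplus b$ for each of these selected
pairs. The string is padded to a fixed length and cut into $L$-bit packets, which
form $Q_{\mc{T}}$.

\item \emph{Recursion.} The level-$2j$ task of step 4 is delivered. The packets
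that belong to no selected pair stay in their queues, in order, and are padded to
a fixed number. This smaller level-$j$ task is delivered as well.
\end{enumerate}

The fixed lengths are specified in Appendix~\ref{app:round}, and an error is
declared if one is exceeded. The recursion stops at a top level $g$, or when a
task has become negligibly small. Such a task is multicast to all users by sending
XORs of random subsets of its packets. This takes $1/p+o(1)$ slots per packet.

\subsection{Correctness of \texttt{PAIR}}

\begin{lemma}\label{lem:correct}
If no fixed length is exceeded and both tasks in step 5 are delivered, then each
user recovers its level-$j$ queues from its own outputs.
\end{lemma}

\begin{IEEEproof}
Let $i\in\mc{S}_a$. Any selected pair $\{a,b\}$ is recorded in
$Q_{\mc{S}_a\cup\mc{S}_b}$, which user $i$ recovers. In that case
$i\in\mc{O}_b$, so user $i$ received $b$, and the fixed order of step 2 tells it in
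which slots to look. It obtains $a$ from $a\oplus b$. The same headers tell user
$i$ which positions of its queues were not selected, and the smaller level-$j$
task fills these positions in order.
\end{IEEEproof}

\section{Performance analysis for \texttt{PAIR}}\label{perf}

Let $\theta_j$ be the number of slots needed per packet at level $j$. Precisely,
it is the infimum of all $\theta$ such that level-$j$ tasks of size $m$ can be
delivered in $\theta m\binom Nj+o(m)$ slots, with an error probability that
vanishes as $m\to\infty$ uniformly over the contents of the queues. Multicasting
gives $\theta_j\le1/p$, and the common rate $L/(N\theta_1)$ is achievable. The
effect of one round is summarized in the next result, proved in
Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
If \eqref{eq:kd} holds and $h=\log_2(8e/\sigma^2)$, then
\[
\theta_j\le16d+\frac12\Big(1+\frac hL\Big)\theta_{2j}.
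\]
\end{lemma}

Define $c_i=1/(1-\epsilon^{\min\{i,L\}})$ and
\[
\mc{C}^\ast=\Big\{\bR\ge0:\ \sum_{i=1}^Nc_iR_{\pi(i)}\le L
\text{ for all permutations }\pi\Big\}.
\]

\begin{theorem}\label{th:erasure}
For the packet erasure channel with $N$ identical users, independent erasures and
private feedback,
\[
\tfrac1{1300}\,\mc{C}^\ast\subseteq\mc{C}_{FB}\subseteq69\,\mc{C}^\ast .
\]
The first inclusion holds for all $N$, $L$ and $\epsilon<1$. The second holds
whenever $L\ge\log_2N$.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:basic}, $c_i\le1/(1-\epsilon^i)+1/(pL)$. For $L\ge\log_2N$,
Lemma~\ref{lem:perm} and \eqref{eq:pL2} therefore give
$\sum_ic_iR_{\pi(i)}\le L+68L$. This is the second inclusion.

For the first, let $g$ be the largest power of two not exceeding
$\max\{1,\min\{N/4,L/18\}\}$, so that $1/g\le8/N+36/L$. At level $j=g2^{-s}$, for
$1\le s\le\log_2g$, choose
\[
k_j=j+\lfloor N4^{-s-1}\rfloor,\qquad d_j=\Big\lceil\frac{2k_j}{pN}\Big\rceil .
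\]
If $g=1$ there are no such levels, and the sums over $j$ below are empty. We have
$N-j\ge7N/8$ and $N4^{-s-1}\le k_j\le3N/16$. With $z=2k_j/N\le3/8$, it holds
$1-\epsilon^{d_j}\ge1-e^{-z}\ge13z/16$. Hence \eqref{eq:kd} is satisfied.

We first bound the overhead. The inequalities $\binom kj\ge(k/j)^j$ and
$\binom{N-j}j\le(eN/j)^j$ give $\sigma_j\ge(e4^{s+1})^{-j}$. Using
$\log_2g\le g/2$, we get
\[
\sum_jh_j\le\log_2(8e)\log_2g+2g\sum_{s\ge1}2^{-s}\big(\log_2(4e)+2s\big)\le18g .
\]
Since $18g\le L$ when $g\ge2$, it always holds $\prod_j(1+h_j/L)\le e$.

The repetitions satisfy
\[
\sum_j\frac{d_j}j\le\sum_j\frac1j+\frac2{pN}\sum_{s=1}^{\log_2g}
\Big(1+\frac{N2^{-s}}{4g}\Big)\le2+\frac{2\log_2N}{pN}+\frac1{2pg}.
\]
Applying Lemma~\ref{lem:round} at levels $1,2,\ldots,g/2$ and using
$\theta_g\le1/p$, we obtain
\[
N\theta_1\le eN\Big(16\sum_j\frac{d_j}j+\frac1{pg}\Big)
\le e\Big(32N+\frac{32\log_2N+72}p+\frac{324N}{pL}\Big).
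\]
By \eqref{eq:basic}, each of $N$, $H_N/p$ and $N/(pL)$ is at most
$\sum_{i\le N}c_i$. Also, $32\log_2N+72\le119H_N$. Hence
\begin{equation}\label{eq:equal}
N\theta_1\le475e\sum_{i=1}^Nc_i<1300\sum_{i=1}^Nc_i .
\end{equation}
This argument applies to any number of users, including one.

Finally, let $R_1\ge\cdots\ge R_N$ and $R_{N+1}=0$. For each $N'\le N$, serve users
$1,\ldots,N'$ at the common rate $R_{N'}-R_{N'+1}$. By \eqref{eq:equal}, the total
fraction of time needed is at most
\[
\frac{1300}L\sum_{N'=1}^N(R_{N'}-R_{N'+1})\sum_{i\le N'}c_i
=\frac{1300}L\sum_{i=1}^Nc_iR_i ,
\]
which is at most 1 when $1300\bR\in\mc{C}^\ast$.
\end{IEEEproof}

By \eqref{eq:basic}, $\sum_ic_i$ is of order $N+H_N/p+N/(pL)$. The corresponding
sum for $\mc{C}^{out}$ is of order $N+H_N/p$. This gives the following comparison,
in which all implied constants are universal.

\begin{corollary}\label{cor:sum}
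For $L>\log_2N$, the sum capacities with private and with public feedback are,
respectively,
\[
\Theta\Big(pL\min\Big\{\frac1p,\frac N{\log N},L\Big\}\Big)
\quad\text{and}\quad
\Theta\Big(pL\min\Big\{\frac1p,\frac N{\log N}\Big\}\Big).
\]
Hence private feedback attains a constant fraction of the public-feedback sum
capacity if and only if $L=\Omega(\min\{1/p,N/\log N\})$.
\end{corollary}

For example, let $p=1/N$. Packets of order $N/\log N$ bits are then necessary and
sufficient, whereas the guarantee in \cite{GGT} requires order $N^3$ bits. If $L$
is of order $\log N$, every code with private feedback loses a factor of order
$N/\log^2N$.

We can now show that no channel benefits from feedback much more than the erasure
channel does. Let $G(N,q)$ be the supremum, over all channels with at most $q$
inputs, of the ratio between the sum capacities with and without feedback, for $N$
identical users with independent noises.

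\begin{theorem}\label{th:gain}
For $q\ge N\ge2$, it holds $G(N,q)=\Theta(\min\{\log q,\,N/\log N\})$, with
universal constants.
\end{theorem}

\begin{IEEEproof}
For the lower bound, take the erasure channel with $L=\lfloor\log_2q\rfloor$ and
$p=1/N$. Then $\sum_ic_i\le(2H_N+N/L)/p$, so Theorem~\ref{th:erasure} gives a gain
of at least $[1300(2H_N/N+1/L)]^{-1}$.

Theorem~\ref{th:sum} gives $G(N,q)\le98\ln q$. The bound $G(N,q)\le N/H_N$ follows
from the standard argument of \cite{OL}, which we recall. Write
$[i]=\{1,\ldots,i\}$. For any code,
\[
I(W_i;Y_i^n)\le I(W_i;Y_{[i]}^n|W_{[i-1]})
\le\sum_tI(W_i,Y_i^{t-1};Y_{[i],t}|W_{[i-1]},Y_{[i-1]}^{t-1}).
\]
With the variables in the proof of Theorem~\ref{th:outer}, this gives
\[
R_i-\zeta\le I(X;Y_{[i]}|U_0,U_{[i-1]})-I(X;Y_{[i]}|U_0,U_{[i]}).
\]
For conditionally i.i.d.~outputs, $I(X;Y_{[i]}|U)/i$ is non-increasing in $i$.
Dividing by $i$, summing and letting $\zeta\to0$ thus gives $\sum_iR_i/i\le C$.
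Averaging over all orderings of the users gives $\sum_iR_i\le NC/H_N$.
\end{IEEEproof}

\section{Users with arbitrary channel statistics}\label{arbitrary}

We now let the channels $P_i$ differ, keeping the noises independent. The region
$\mc{C}_{noFB}$ is unknown in general, but it contains the time-sharing region
$\{\bR\ge0:\sum_iR_i/C_i\le1\}$.

We need one known inequality. Let
$d_H^2(P,P')=\sum_y(\sqrt{P(y)}-\sqrt{P'(y)})^2$. Ordentlich and Polyanskiy
\cite{OP} show that every Markov chain $A\to X\to Y$ satisfies
$I(A;Y)\le\eta I(A;X)$, where $\eta=\max_{x,x'}d_H^2(P_{Y|X=x},P_{Y|X=x'})$. By
\eqref{eq:hell} in Appendix~\ref{app:replace}, a channel with a capacity of $C$
bits has $\eta\le4C\ln2$. Hence
\begin{equation}\label{eq:sdpi}
I(A;Y)\le3C\,I(A;X).
\end{equation}

\begin{theorem}\label{th:general}
For every broadcast channel with independent noises and every $\bR\in\mc{C}_{FB}$,
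\[
\sum_{i=1}^N\frac{R_i}{C_i}\le\Lambda,\qquad\text{where }
\Lambda=434\,\lceil\log_2N\rceil\,\log_2|\mc{X}|\,\ln(N|\mc{X}|).
\]
In particular, $\mc{C}_{FB}\subseteq\Lambda\,\mc{C}_{noFB}$.
\end{theorem}

\begin{IEEEproof}
Let $w=\lceil\log_2N\rceil$. For each integer $s$, put
\[
\mc{K}_s=\{i:2^{s-1}<C_i\le2^s\},\qquad
\mc{J}_s=\mc{K}_{s-w}\cup\mc{K}_{s-2w}\cup\cdots,
\]
and $I_s=I(U_{\mc{K}_s};X|U_0,U_{\mc{J}_s})$. By the chain rule, the sum of $I_s$
over any residue class modulo $w$ is at most $\log_2|\mc{X}|$.

By \eqref{eq:sdpi}, the erasure channel that reveals $X$ with probability
$\min\{1,6\cdot2^s\}$ covers all users in $\mc{K}_s$. Let $\tilde Y$ be its output.
The channel from $X$ to $Y_{\mc{J}_s}$ has capacity at most $N2^{s-w}\le2^s$.
Conditioning on whether $\tilde Y$ is an erasure and using \eqref{eq:sdpi} again,
we find that the mutual information in \eqref{eq:outer} is at most $9\cdot2^sI_s$.
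Therefore
\[
\sum_{i\in\mc{K}_s}\frac{R_i}{C_i}\le18\kappa I_s+\frac{2|\mc{K}_s|}N+2^{1-s}\zeta .
\]
Sum over the non-empty classes and let $\zeta\to0$. The result is
$\sum_iR_i/C_i\le18\kappa w\log_2|\mc{X}|+2\le\Lambda$.
\end{IEEEproof}

For erasure channels, the same method shows that running \texttt{PAIR} separately
on groups of similar users is optimal within a factor $O(\log N)$, uniformly in
$L\ge\log_2N$. Let $\hat p_i$ be $p_i$ rounded up to a power of two. Rank the users
that share a value of $\hat p_i$ by non-increasing rate, and let $r_i\ge1$ be the
rank of user $i$. Define
\[
T(\bR)=\frac1L\sum_{i=1}^NR_i\Big(1+\frac1{r_i\hat p_i}+\frac1{L\hat p_i}\Big).
\]

\begin{theorem}\label{th:unequal}
Consider independent erasures with arbitrary probabilities, and let $L\ge\log_2N$.
If $T(\bR)\le1/2600$, then $\bR\in\mc{C}_{FB}$. If $\bR\in\mc{C}_{FB}$, then
$T(\bR)\le106\lceil\log_2N\rceil$.
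\end{theorem}

\begin{IEEEproof}
By ignoring slots chosen with shared randomness, user $i$ can lower its reception
probability to $\hat p_i/2$. Serve each class $\mc{K}_s=\{i:\hat p_i=2^s\}$
separately. Theorem~\ref{th:erasure} and \eqref{eq:basic} show that a time fraction
$2600\,T(\bR)$ suffices.

For the converse, define $w$, $\mc{J}_s$ and $I_s$ from these classes as in the
previous proof, so that $\sum_{i\in\mc{J}_s}p_i\le2^s$. Fix a residue modulo $w$,
and consider only the users whose class has this residue. Apply
Lemma~\ref{lem:perm} to them, ordered by increasing $s$ and then by rank. The
denominator for user $i$ is at most $\min\{1,2r_i\hat p_i\}$. Hence the first two
terms of $T$, summed over these users, contribute at most 3.

Next, the erasure channel with reception probability $\min\{1,2^{s+1}\}$ covers
$\mc{K}_s$, and $(\tilde Y,Y_{\mc{J}_s})$ then reveals $X$ with probability at most
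$3\cdot2^s$. Theorem~\ref{th:outer} gives
\[
2^{-s}\sum_{i\in\mc{K}_s}R_i\le3\kappa I_s+L|\mc{K}_s|/N+2^{-s}\zeta .
\]
Since $\kappa\le34L$, the third term of $T$ contributes at most
$(3\kappa L+L)/L^2\le103$. Adding the $w$ residues completes the proof.
\end{IEEEproof}

\section{Conclusions}\label{conclusions}

When the noises are independent, feedback to the transmitter multiplies the sum
capacity for identical users by at most $O(\log(N|\mc{X}|))$, and it enlarges the
capacity region for arbitrary users by at most a polylogarithmic factor. The
nearly linear gains known for erasure channels thus require either public feedback
or packets whose length is nearly linear in $N$, whatever code is used. Algorithm
\texttt{PAIR} attains the optimal tradeoff between gain and packet length, up to a
constant factor, for all $L\ge\log_2N$.

Several questions remain open. When $\log q$ is much smaller than $\log N$, our
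bounds place $G(N,q)$ only between the orders $\log q$ and $\log N$. In particular,
we do not know whether the gain of the binary erasure channel is bounded. The
factor $\log N$ in Theorem~\ref{th:unequal} may be removable. Finally, when $pL$ is
large, our results do not determine the additive loss caused by private feedback.

\appendices

\section{Proof of Lemma~\ref{lem:replace}}\label{app:replace}

Inequality \eqref{eq:replace} does not depend on the unit of information, and we
use nats in this Appendix. We rely on two standard facts. The first is the
variational inequality \cite[Ch.~4]{BLM}: for distributions $P',P$, a function
$\varphi$ and $\lambda>0$,
\begin{equation}\label{eq:dv}
\E_{P'}\varphi\le\lambda D(P'\|P)+\lambda\ln\E_Pe^{\varphi/\lambda}.
\end{equation}
For the second, recall that every output distribution of a channel is within
divergence $C$ of the capacity-achieving output distribution. Since $d_H^2\le D$
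and $d_H$ is a metric, any two output distributions $\bar P,\bar P'$ satisfy
\begin{equation}\label{eq:hell}
d_H^2(\bar P,\bar P')\le4C .
\end{equation}

The following result says that two fair samples make up for one biased sample, at
a price proportional to the bias.

\begin{lemma}\label{lem:two}
Let $u$ be a positive function with $\max\ln u-\min\ln u\le M$. Let $Y$ have law
$P'$, and let $Y',Y''$ be independent with law $P$. Then
\[
\E\ln u(Y)\le\E\ln\frac{u(Y')+u(Y'')}2+(3M+6)\,D(P'\|P).
\]
\end{lemma}

\begin{IEEEproof}
Put $\lambda=3M+6$ and $Z=\ln u(Y')-\ln u(Y'')$. The variable $Z$ is symmetric and
$|Z|\le M$. By \eqref{eq:dv} and Jensen's inequality in $Y''$,
\[
\E\ln u(Y)-\E\ln u(Y'')-\lambda D(P'\|P)\le\lambda\ln\E e^{Z/\lambda}
\le\lambda\E[\cosh(Z/\lambda)-1].
\]
Also,
\[
\E\ln\frac{u(Y')+u(Y'')}2=\E\ln u(Y'')+\E\ln\cosh(Z/2).
\]
It remains to show that $\lambda(\cosh(z/\lambda)-1)\le\ln\cosh(z/2)$ on $[0,M]$.
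Both sides vanish at 0, so we compare derivatives. Since $z/\lambda\le1/3$ and
$\tanh x\ge x/(1+x)$ for $x\ge0$,
\[
\sinh\frac z\lambda\le\frac{3z}{2\lambda}=\frac z{2(M+2)}\le\frac z{2(z+2)}
\le\frac12\tanh\frac z2 .
\]
\end{IEEEproof}

We turn to Lemma~\ref{lem:replace}. Write $P_x=P(\cdot|x)$ and
\[
\delta=I(Y;A,B|X)=D(P_{ABXY}\|P_{ABXY'}),\qquad
\ell(a,b,y)=\frac{P_{Y'|AB}(y|a,b)}{P_{Y'|B}(y|b)},
\]
with $\ell=1$ where the denominator vanishes. We abbreviate $\ell(A,B,Y)$ to
$\ell(Y)$, and likewise for other functions and outputs. Note that $\ell(Y)>0$
almost surely. By data processing,
\begin{equation}\label{eq:a1}
I(A;Y|B)=\E\ln\ell(Y)+D(P_{ABY}\|P_{ABY'})-D(P_{BY}\|P_{BY'})
\le\E\ln\ell(Y)+\delta .
\end{equation}
Let $r=32N|\mc{X}|$ and split
$\ln\ell=\ln\max\{1,\ell/r\}+\ln\min\{\ell,r\}$.

\emph{Large values of $\ell$.} By \eqref{eq:dv} with $\lambda=1$,
\[
\E\ln\max\{1,\ell(Y)/r\}\le\delta+\E(\ell(Y')/r-1)^+ .
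\]
Fix $b$, and let $\nu=P_{X|B=b}$, $\bar P=\sum_x\nu(x)P_x$ and
$\ell_x(y)=P_x(y)/\bar P(y)$. The sums below run over the supports of $\nu$ and
$\bar P$. We have $\ell(a,b,y)=\sum_xP_{X|AB}(x|a,b)\ell_x(y)$ and
$\nu(x)\ell_x(y)\le1$. The function $f(v)=v(v/r-1)^+$ is convex on $[0,\infty)$, so
\begin{align*}
\E[(\ell(Y')/r-1)^+\,|\,B=b]
&=\sum_{a,y}P_{A|B}(a|b)\bar P(y)f(\ell(a,b,y))\\
&\le\sum_{x,y}\nu(x)\bar P(y)f(\ell_x(y))
\le\frac1r\sum_xP_x\{y:\ell_x(y)>r\}.
\end{align*}
Where $\ell_x(y)>r\ge4$, it holds $P_x(y)\le4(\sqrt{P_x(y)}-\sqrt{\bar P(y)})^2$.
By \eqref{eq:hell}, each probability in the last sum is therefore at most $16C$.
Hence
\begin{equation}\label{eq:a2}
\E\ln\max\{1,\ell(Y)/r\}\le\delta+\frac C{2N}.
\end{equation}

\emph{The remaining values.} Let $\xi=1/(4N+1)$ and
$u=(1-\xi)\min\{\ell,r\}+\xi$. Then $u\in[\xi,r]$, and concavity of the logarithm
gives $(1-\xi)\ln\min\{\ell,r\}\le\ln u$. Apply Lemma~\ref{lem:two} for each value
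of $(A,B,X)$, with $M=\ln(r/\xi)$. The divergences average to $\delta$, so
\[
\E\ln u(Y)\le\E\ln\frac{u(Y')+u(Y'')}2+(3M+6)\delta .
\]
For all $b,y$, it holds $\sum_aP_{A|B}(a|b)u(a,b,y)\le1$. Thus
$P_{A|B}(a|b)[u(a,b,y')+u(a,b,y'')]/2$ is a sub-probability distribution in $a$.
Its expected logarithm is at most $-H(A|B,Y',Y'')$, which means that
\[
\E\ln\frac{u(Y')+u(Y'')}2\le I(A;Y',Y''|B).
\]
Since $1/(1-\xi)=1+1/(4N)\le9/8$ and $I(A;Y',Y''|B)\le2C$, we get
\begin{equation}\label{eq:a3}
\E\ln\min\{\ell(Y),r\}\le I(A;Y',Y''|B)+\frac C{2N}+\frac98(3M+6)\delta .
\end{equation}

Adding \eqref{eq:a1}--\eqref{eq:a3} proves \eqref{eq:replace} with the coefficient
$2+\frac98(3M+6)$. Since $N,|\mc{X}|\ge2$, we have $M\le2\ln(N|\mc{X}|)+\ln72$. The
coefficient is thus at most $6.75\ln(N|\mc{X}|)+23.2\le\kappa$.

Under the additional hypothesis of the Lemma, $|\ln\ell|\le\Gamma$. We may then
apply Lemma~\ref{lem:two} directly to $u=\ell$, with $M=2\Gamma$. This gives
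$\E\ln\ell(Y)\le I(A;Y',Y''|B)+(6\Gamma+6)\delta$, and \eqref{eq:a1} completes the
proof.

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

We analyze one round of Section~\ref{desc} as $m\to\infty$, with $N,j,k,d,p,L$
fixed. None of the events below depends on the contents of the packets.

\emph{Selection probabilities.} A binomial variable whose mean is at least the
integer $k$ is at least $k$ with probability at least $1/2$ \cite{KB}. Hence
$\beta\ge1/2$. The sets $\mc{O}_a$ are independent. By symmetry, a given set of $j$
users disjoint from $\mc{S}_a$ lies in $\mc{O}_a$ with probability $\gamma$. A
candidate is therefore good with probability $\gamma^2$.

Condition on $\{a,b\}$ being a good candidate, and on $\mc{O}_a,\mc{O}_b$. Fewer
than $m\binom kj$ packets $a'\ne b$ have $\mc{S}_{a'}\subseteq\mc{O}_a$, and each
forms a good candidate with $a$ with probability $\rho\gamma$. So $a$ lies in
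another good candidate with probability at most $1/4$, and the same holds for $b$.
The probability $\mu$ that a given candidate is selected is the same for all
candidates, by symmetry, and satisfies
\[
\mu\ge\gamma^2/2\ge\sigma^2/8 .
\]
Selected pairs are disjoint, so a given packet belongs to one with probability
\[
\alpha=m\binom{N-j}j\rho\mu=\frac\mu{4\gamma\sigma}\ge\frac\beta8\ge\frac1{16}.
\]

\emph{Concentration.} Fix two disjoint sets of $j$ users. The number of candidates
between their queues is binomial, with mean and variance $O(m)$. The number of
selected pairs between them is a function of independent variables, namely the
candidate indicators and the sets $\mc{O}_a$. Adding or removing one good
candidate changes this number by at most 2. There are $O(m^2)$ indicators, and
resampling one changes it with probability $O(1/m)$. There are $O(m)$ sets
$\mc{O}_a$, and resampling one changes the count by at most twice the number of
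candidates containing $a$, which has bounded second moment. The Efron--Stein
inequality \cite[Ch.~3]{BLM} bounds the variance by half the sum of the expected
squared changes, which is $O(m)$. By Chebyshev's inequality, with probability
tending to 1 all these counts are within $m^{2/3}$ of their means.

\emph{Lengths.} On this event, a set $\mc{T}$ of $2j$ users has $n_1$ candidates
and $n_2$ selected pairs, where
\[
n_2=\bar n+o(m),\qquad \bar n=\frac{\alpha m}2\binom Nj\Big/\binom N{2j},\qquad
\frac{n_2}{n_1}=\mu+o(1).
\]
Its header has
\[
\log_2\binom{n_1}{n_2}+O(\log m)\le n_2\log_2\frac{en_1}{n_2}+O(\log m)
\le\bar nh+o(m)
\]
bits. We can therefore fix the size of the level-$2j$ task at
$(1+h/L)\bar n+o(m)$, and that of the remaining level-$j$ task at
$(1-\alpha)m+o(m)$, so that they are exceeded with vanishing probability.

\emph{Total time.} The contents of these two tasks are determined before their
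delivery starts. Codes for them, run with fresh shared randomness, thus have
vanishing error probability, and Lemma~\ref{lem:correct} applies. Counting slots
per original packet gives
\[
\theta_j\le d+\frac{\alpha^\ast}2\Big(1+\frac hL\Big)\theta_{2j}
+(1-\alpha^\ast)\theta_j
\]
for some limit point $\alpha^\ast\ge1/16$ of $\alpha$. Since $\theta_j$ is finite,
we may subtract $(1-\alpha^\ast)\theta_j$ and divide by $\alpha^\ast$. This proves
the Lemma.

\end{document}
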